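\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A short construction of thin instantons in $G_{2}$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Leung, Wang and Zhu proved that a regular $J$-holomorphic curve in a
coassociative submanifold $C$ of a $G_2$-manifold thickens to an instanton
joining $C$ to a nearby coassociative submanifold. We give a short proof, in
which a Fourier series in the thin direction takes the place of Schauder
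theory on collapsing domains.
\end{abstract}

\tableofcontents

\section{Introduction}

When two Lagrangian submanifolds approach one another, the thin holomorphic
strips between them degenerate to gradient flow lines, and Fukaya and Oh
\cite{FO} showed how to recover the strips from the flow lines. In a
$G_2$-manifold the strips become associative submanifolds, also called
instantons, and the Lagrangians become coassociative submanifolds. Gayet and
Witt \cite{GW} proved that the resulting boundary value problem is elliptic.
By McLean \cite{McL}, a coassociative submanifold $C$ moves in the directions
of its closed self-dual two forms, and such a form is symplectic if it has no
zeros. Leung, Wang and Zhu \cite{LWZ} proposed that thin instantons between
$C$ and a nearby $C'$ correspond to holomorphic curves in $C$, and so, by
Taubes \cite{Tau}, are counted by Seiberg--Witten invariants. Their main
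theorem answers the existence question in this proposal.

\bigskip

\textbf{Problem}: Starting from a holomorphic curve $\Sigma$ in $C$, find an
instanton diffeomorphic to $[0,\eps]\times\Sigma$ with one end on $C$ and the
other on $C'$.

\bigskip

There are two difficulties. The domain collapses as $\eps\to0$, and the
equation is nonlinear in the first derivatives, so it does not define a map
from $W^{1,p}$ to $L^p$. The proof in \cite{LWZ}, which is surveyed in
\cite{LWZ2} and is the only one we know, therefore works in H\"older spaces.
It passes through $L^2$, $L^p$, $C^0$ and boundary Schauder estimates to bound
the inverse of a model Dirac operator by a negative power of $\eps$. It then
compares the model with the true linearization in adapted frames, and
balances the loss against the error terms.

Our approach is to treat the thin variable $t$ as time. A $2$-plane lies in
exactly one associative $3$-plane, so the equation for a graph can be solved
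for the $t$-derivative:
\[
\partial_t w=G(t,w,\nabla w),
\]
where $\nabla$ differentiates along $\Sigma$ only. The nonlinear terms can now
be estimated one slice at a time, in Sobolev spaces of the \emph{fixed} closed
surface $\Sigma$, and it suffices to use $L^2$ norms in $t$. In these norms the
linear problem is solved explicitly by sines and cosines, with a bound
independent of $\eps$. A contraction then produces a smooth solution. The
construction uses no elliptic theory on a $3$-manifold, not even for
regularity.

To state the result, let $C=C_0$ be a closed coassociative submanifold of $M$,
and let $C_t=\varphi(t,C)$ be a smooth family of coassociative submanifolds,
where $\varphi:[0,\eps_0]\times C\to M$ and $\varphi(0,\cdot)$ is the
inclusion. After composing with a flow on $C$ we may assume that
$n=\partial_t\varphi|_{t=0}$ is normal to $C$. The two form
$\iota_n\Omega|_C$ has the same zeros as $n$. If there are none, we put
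$\nu=n/|n|$, and $J=\nu\times$ is an almost complex structure on $C$.

\begin{theorem}\label{intro}
Let $(M,\Omega)$ be a $G_2$-manifold, or more generally an almost
$G_2$-manifold, and let $\{C_t\}$ be a family as above for which
$\iota_n\Omega|_C$ has no zeros.
\begin{enumerate}
\item (Proposition \ref{limit}) Let $A_t$ be compact instantons with
$\partial A_t\subset C_0\cup C_t$ and $\Vol(A_t)\to0$ as $t\to0$. If
$\partial A_t\cap C_0$ converges in $C^1$ to a surface $\Sigma$, then $\Sigma$
is $J$-holomorphic.
\item (Theorem \ref{main}) Let $\Sigma\subset C_0$ be a regular
$J$-holomorphic curve. For every small $\eps>0$ there is an instanton
$A_\eps\cong[0,\eps]\times\Sigma$ with one end on $C_0$ and the other on
$C_\eps$. Its volume is $O(\eps)$, and both ends converge smoothly to $\Sigma$.
\end{enumerate}
\end{theorem}

Part 2 is the main theorem of \cite{LWZ}. Regularity means only that the
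linearized Cauchy--Riemann operator is onto, and it may have a kernel. Part 1
is the converse \cite[Proposition 6]{LWZ}, with thinness expressed by volume
(see Remark \ref{thin}). It is not used in the proof of part 2.

Several ingredients come from earlier work. From \cite{LWZ} we keep the
splitting of the normal bundle, a chart like the one in their appendix, the
shape of the model problem, and the Poincar\'e inequality for the component
that vanishes on the boundary. Our Fourier series is the spectral form of
their even and odd reflections, a technique also found in \cite{FO}, and the
orthogonality that it exploits underlies their $L^2$ estimate
\cite[Section 3.2]{LWZ}. The bundle isomorphism in Proposition
\ref{linearization} is due to Gayet and Witt \cite[Lemma 3.2]{GW}. That a real
analytic surface determines an instanton goes back to Harvey and Lawson
\cite[Theorem IV.4.1]{HL}, and Lotay \cite{Lot} expressed this by an evolution
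equation in $\mathbb{R}^7$. Uniform Sobolev estimates on shrinking strips
appear in Wehrheim and Woodward \cite{WW}, and Bottman and Wehrheim \cite{BW}
give a general framework for such limits. Our nonlinear estimate is of Moser's
type \cite{Mos}, and contracting in a low norm on a set bounded in high norms
is a standard device for hyperbolic systems \cite{Kat}. Apart from textbook
facts, the only result that the construction quotes is the product inequality
(\ref{moser}).

Section \ref{sec2} contains the linear algebra and the proof of part 1.
Section \ref{sec3} solves the linear model. In Section \ref{sec4} we derive
the equation for a graph, identify its linear part with the model, and solve
it.

\section{Instantons and Holomorphic Curves}\label{sec2}

\subsection{Review of the Cross Product}

Let $M$ be a Riemannian $7$-manifold with a vector cross product. This means
that $\Omega(a,b,c)=\langle a\times b,c\rangle$ is a three form and
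$|a\times b|=|a\wedge b|$. The operator $a\times$ is then skew-symmetric, and
polarization gives
\begin{equation}\label{cross}
a\times(a\times b)=-|a|^2b+\langle a,b\rangle a .
\end{equation}
One calls $M$ a \textbf{$G_2$-manifold} if $\Omega$ is parallel and an
\textbf{almost $G_2$-manifold} if $d\Omega=0$. An \textbf{instanton} is a
$3$-dimensional submanifold whose tangent spaces are associative, that is,
closed under $\times$. A $4$-dimensional submanifold $C$ is
\textbf{coassociative} if $\Omega|_C=0$.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item If $a,b$ are independent, then $\spn(a,b,a\times b)$ is the unique
associative $3$-plane containing them.
\item Let $C$ be coassociative, and let $e\in T_xC$ and $\nu\in T_xC^\perp$ be
unit vectors. Then $J=\nu\times$ is an orthogonal complex structure on $T_xC$,
and $e\times Je=\nu$. In the orthogonal decompositions
\[
T_xC=\spn(e,Je)\oplus N_x,\qquad T_xC^\perp=\mathbb{R}\nu\oplus E_x ,
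\]
the operator $e\times$ interchanges $N_x$ and $E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from (\ref{cross}). For part 2, the condition
$\Omega|_C=0$ gives $e\times T_xC\subset T_xC^\perp$. On $e^\perp$ the operator
$e\times$ is an isometry with square $-1$, so it interchanges the $3$-planes
$e^\perp\cap T_xC$ and $T_xC^\perp$. Hence $Je=-e\times\nu$ lies in $T_xC$,
we have $e\times Je=\nu$, and the complements of $Je$ and $\nu$ in these
$3$-planes are interchanged. Finally $J$ is skew and $J^2=-1$ by
(\ref{cross}).
\end{proof}

A \textbf{$J$-holomorphic curve} is a closed surface $\Sigma\subset C$,
possibly disconnected, with $J(T\Sigma)=T\Sigma$. Let $N$ be its normal bundle
in $C$ and $j=J|_{T\Sigma}$. Linearizing
$\bar\partial_Jf=\frac12(df+J\circ df\circ j)$ at the inclusion
$\Sigma\to C$, and taking normal components, gives a real linear operator
\[
D_\Sigma:\Gamma(N)\to\Omega^{0,1}(\Sigma,N).
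\]

\begin{definition}
The curve $\Sigma$ is \textbf{regular} if $D_\Sigma$ is surjective.
\end{definition}

This holds whenever the full linearization of $\bar\partial_J$ is surjective,
with or without variations of $j$, since tangential variations and variations
of $j$ contribute only to $\Omega^{0,1}(\Sigma,T\Sigma)$.

\subsection{Limits of Thin Instantons}

From now on $M$ and $\{C_t\}$ are as in Theorem \ref{intro}.

\begin{proposition}\label{limit}
Let $A_t$ be compact instantons, possibly immersed, with
$\partial A_t\subset C_0\cup C_t$ and $\Vol(A_t)\to0$. If the part of
$\partial A_t$ on $C_0$ converges in $C^1$ to a surface $\Sigma$, then $\Sigma$
is $J$-holomorphic.
\end{proposition}

\begin{proof}
Discard the closed components of $A_t$. Fix $\delta>0$ such that $\varphi$
embeds $[0,\delta]\times C$, let $f\in C_c^\infty(M)$ vanish on the image, and
take $t\le\delta$. Instantons are calibrated by $\Omega$ and hence minimal
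\cite{HL}. So $\Delta_{A_t}f$ is the trace over $TA_t$ of the Hessian of $f$,
and $|\Delta_{A_t}f|\le K$ with $K$ independent of $t$. Solve
$\Delta_{A_t}\psi=-1$ with zero boundary values. The maximum principle gives
$|f|\le K\psi$ on $A_t$. If $\xi$ is the inward unit conormal, it follows that
\[
\int_{\partial A_t}|df(\xi)|\le K\int_{\partial A_t}d\psi(\xi)
=K\Vol(A_t)\longrightarrow0 .
\]
Now $\xi=\pm e_1\times e_2$ for an orthonormal basis $e_1,e_2$ of
$T\partial A_t$. By $C^1$ convergence, $df(e_1\times e_2)=0$ for every
orthonormal basis of $T\Sigma$. As $f$ is arbitrary, $e_1\times e_2$ lies in
$TC\oplus\mathbb{R}\nu$. It is also normal to $C$, so it equals
$\pm\nu=\pm e_1\times Je_1$. Thus $e_2=\pm Je_1$.
\end{proof}

\begin{remark}\label{thin}\rm
Proposition 6 of \cite{LWZ} concerns a smooth collapsing family of immersions
$\Sigma\times[0,t]\to M$. Such a family, smooth up to $t=0$, has volume
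$O(t)$. Thinness is left implicit in Theorem 1 of \cite{LWZ}, but it cannot be
dropped. In the flat torus
$T^3\times T^4=(\operatorname{Im}\mathbb{H}\oplus\mathbb{H})/\mathbb{Z}^7$,
take $C_t=\{t\mathbf{i}\}\times T^4$ and a coordinate $2$-torus $\Sigma$ in
$T^4$ that is holomorphic for $\mathbf{j}\times$. The constant family of
immersed instantons $[0,1]\mathbf{j}\times\Sigma$ has boundary on $C_0$, and
$\Sigma$ is not holomorphic for $\mathbf{i}\times$.
\end{remark}

\section{A Linear Equation on Thin 3-manifolds}\label{sec3}

\subsection{The Model and Its Norms}

Let $N,E$ be Euclidean vector bundles over a closed Riemannian surface
$\Sigma$, and let $D:\Gamma(N)\to\Gamma(E)$ be a \emph{surjective} first order
elliptic operator. We write sections of $W=N\oplus E$ as $w=(u,v)$ and set
\[
\cD(u,v)=(D^*v,Du),\qquad P=1+\cD^2,\qquad
\|w\|_k=\|P^{k/2}w\|_{L^2(\Sigma)} .
\]
By ellipticity $\|\cdot\|_k$ is equivalent to the usual norm of
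$H^k=H^k(\Sigma,W)$. For each of these norms $\cD$ is symmetric and
$\Gamma(N)\perp\Gamma(E)$. The spectral theorem gives, for every $\delta>0$,
\begin{equation}\label{interp}
\|w\|_{k+1}^2=\|w\|_k^2+\|\cD w\|_k^2,\qquad
\|w\|_k\le\delta\|w\|_{k+1}+\delta^{-k}\|w\|_0 .
\end{equation}

For $0<\eps\le1$ we regard a section over $[0,\eps]\times\Sigma$ as a path of
sections over $\Sigma$. Define the Hilbert spaces
\[
Y_k=L^2([0,\eps],H^k),\qquad
X_k=\{w\in Y_{k+1}:\ \partial_tw\in Y_k,\ v(0)=v(\eps)=0\},
\]
with the averaged norms
\[
\|h\|_{Y_k}^2=\frac1\eps\int_0^\eps\|h(t)\|_k^2\,dt,\qquad
\|w\|_{X_k}^2=\|w\|_{Y_{k+1}}^2+\|\partial_tw\|_{Y_k}^2 .
\]
A path with $w,\partial_tw\in Y_k$ is continuous in $H^k$, and
$\|w(t)-w(t')\|_k\le\eps\|\partial_tw\|_{Y_k}$ by the Cauchy--Schwarz
inequality. Averaging over $t'$, or taking $t'=0$ in the $E$-component, we get
\begin{equation}\label{sup}
\sup_t\|w(t)\|_k\le2\|w\|_{X_k},\qquad \|v\|_{Y_0}\le\eps\|w\|_{X_0}.
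\end{equation}

\subsection{A Uniform Right Inverse}

\begin{theorem}\label{inverse}
The operator $\partial_t-\cD:X_0\to Y_0$ has a linear right inverse $Q$ with
\[
\|Qh\|_{X_k}\le\kappa\|h\|_{Y_k}\qquad(k\ge0),
\]
where $\kappa$ depends neither on $\eps\in(0,1]$ nor on $k$.
\end{theorem}

\begin{proof}
Since $D$ is onto, $DD^*\ge\lambda$ for some $\lambda\in(0,1]$. Put
$\mu_m=\pi m/\eps$. Expand $h$, and look for $w$, in the form
\[
h=\sum_{m\ge0}(a_m\sin\mu_mt,\ b_m\cos\mu_mt),\qquad
w=\sum_{m\ge0}(u_m\cos\mu_mt,\ v_m\sin\mu_mt),
\]
with $a_0=0$ and $v_0=0$. Every term of $w$ satisfies the boundary condition.
Write $h_m=(a_m,b_m)$, $w_m=(u_m,v_m)$ and $\sigma(u,v)=(u,-v)$. The equation
$\partial_tw-\cD w=h$ becomes
\begin{equation}\label{modes}
-(\cD+\mu_m\sigma)w_m=h_m .
\end{equation}
As $\sigma$ anticommutes with $\cD$, the symmetric operator $\cD+\mu_m\sigma$
has square $\cD^2+\mu_m^2$. For $m\ge1$ this square is at least $\lambda$. For
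$m=0$ it is at least $\lambda$ on sections of $E$, and $h_0$ is such a section.
We may therefore solve (\ref{modes}) by
\[
w_m=-(\cD+\mu_m\sigma)(\cD^2+\mu_m^2)^{-1}h_m ,
\]
which has $v_0=0$, and we obtain
\[
\|\cD w_m\|_k^2+\mu_m^2\|w_m\|_k^2=\|h_m\|_k^2,\qquad
\|w_m\|_k^2\le\lambda^{-1}\|h_m\|_k^2 .
\]
If $h\in Y_k$, then by (\ref{interp}) and Parseval's identity the series for
$w$ converges in $X_k$, and
$\|w\|_{X_k}^2\le(1+\lambda^{-1})\|h\|_{Y_k}^2$. Set $Qh=w$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec4}

Fix a regular $J$-holomorphic curve $\Sigma\subset C$. Lemma \ref{algebra}
gives an orthogonal splitting
\[
TM|_\Sigma=T\Sigma\oplus\mathbb{R}n\oplus W,\qquad W=N\oplus E .
\]
We write $\nabla$ for the connection on $W\to\Sigma$ induced by the
Levi-Civita connection $\nabla^M$. At a point $x\in\Sigma$ we use an
orthonormal basis $e_1$, $e_2=Je_1$ of $T_x\Sigma$, so that
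$e_1\times e_2=\nu$.

\subsection{Instantons as Graphs}

For small $t\ge0$ and small $(u,v)\in W_x$ put
\[
\Phi(t,u,v)=\exp^M_y(\Pi v),\qquad y=\varphi(t,\exp^C_xu),
\]
where $\Pi$ is parallel transport in $M$ along the short geodesic from $x$ to
$y$. Then
\begin{equation}\label{chart}
\Phi(t,u,0)\in C_t,\qquad\partial_t\Phi(0,u,0)=n(\exp^C_xu).
\end{equation}
Along the zero section at $t=0$, the differential of $\Phi$ sends $\partial_t$
to $n$ and is the identity on $T\Sigma\oplus W$. So $\Phi$ embeds a
neighborhood of this zero section in $[0,\eps_0]\times W$. A small smooth
section $w=(u,v)$ over $[0,\eps]\times\Sigma$ therefore defines a submanifold
\[
A(w)=\{\Phi(t,w(t,x))\}\cong[0,\eps]\times\Sigma .
\]
Its ends lie on $C_0$ and $C_\eps$ if $v(0)=v(\eps)=0$.

\begin{lemma}\label{graph}
There is a smooth fiber preserving map $G$ with values in $W$, defined for
small $t\ge0$ on a neighborhood of the zero section of
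$W\oplus(T^*\Sigma\otimes W)$, with $G(0,0,0)=0$ and the following property.
If $\eps$, $w$ and $\nabla w$ are small, then $A(w)$ is an instanton if and
only if
\begin{equation}\label{evolution}
\partial_tw=G(t,w,\nabla w).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\Phi(t,w(t,\cdot)):\Sigma\to M$ be a slice and $f_i=df(e_i)$. The
associative plane $\Lambda=\spn(f_1,f_2,f_1\times f_2)$ depends only on $t$ and
on the values of $w,\nabla w$ at $x$, and it does so smoothly. Let
$\partial_w\Phi:W_x\to T_{f(x)}M$ be the fiber derivative of $\Phi$. At
$(t,w,\nabla w)=0$ the plane $\Lambda$ is $T_x\Sigma\oplus\mathbb{R}n$, which
is complementary to the image of $\partial_w\Phi$. This persists nearby, so
there is a unique $G\in W_x$, depending smoothly on the data, such that
\begin{equation}\label{defG}
\partial_t\Phi+\partial_w\Phi(G)=\alpha_1f_1+\alpha_2f_2+\beta\,f_1\times f_2
\end{equation}
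for some real $\alpha_1,\alpha_2,\beta$. At the origin $G=0$, $\alpha_i=0$ and
$\beta=|n|$. The tangent space of $A(w)$ is spanned by $f_1$, $f_2$ and
$\partial_t\Phi+\partial_w\Phi(\partial_tw)$. By Lemma \ref{algebra} it is
associative exactly when the third vector lies in $\Lambda$, which is
(\ref{evolution}).
\end{proof}

\subsection{Linearization and the Operator $\cD$}

Let $Lw=\frac{d}{ds}\big|_{s=0}G(0,sw,s\nabla w)$. This is a first order
operator on sections of $W$ over $\Sigma$. We need to know it exactly on $N$,
but on $E$ its symbol will be enough.

\begin{proposition}\label{linearization}
There are a surjective first order elliptic operator
$D:\Gamma(N)\to\Gamma(E)$ and a bundle map $B:E\to W$ such that
\[
Lw=\cD w+Bv,\qquad\text{where }\cD(u,v)=(D^*v,Du).
\]
The principal symbol of $\cD^2$ is scalar.
\end{proposition}

\begin{proof}
Apply (\ref{defG}) to $f=\Phi(0,sw)$, differentiate covariantly at $s=0$, and
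project to $W$. The derivative of $f_i$ is $\nabla^M_{e_i}w$. The derivatives
of $\partial_t\Phi$ and of $\times$ are of order zero in $w$. Those of
$\alpha_i$ and $\beta$ multiply $e_i$ and $\nu$, which project to zero. Since
$e_i\times$ preserves $W$ and $W^\perp$, we find
\begin{equation}\label{symbol}
Lw=|n|\,(e_1\times\nabla_{e_2}w-e_2\times\nabla_{e_1}w)
+\text{terms of order zero}.
\end{equation}
The symbol $|n|(\xi_2e_1-\xi_1e_2)\times$ is skew-symmetric, interchanges $N$
and $E$, and has square $-|n|^2|\xi|^2$. In particular $L-L^*$ has order zero.

Now let $w=(u,0)$. By (\ref{chart}), $f$ maps into $C$ and
$\partial_t\Phi=|n|\nu$ along $f$. Lemma \ref{algebra} gives
$f_1\times Jf_1=|f_1|^2\nu$, so (\ref{defG}) can be written as
\[
\partial_w\Phi(G)=\beta\,f_1\times(f_2-Jf_1)
+\alpha_1f_1+\alpha_2f_2+(\beta|f_1|^2-|n|)\,\nu .
\]
Here $f_2-Jf_1=2(\bar\partial_Jf)(e_2)$. This vector, $G$, and the last three
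coefficients all vanish at $s=0$. Differentiating and projecting to $W$ as
before, and using $e_1\times T_x\Sigma=\mathbb{R}\nu$, we get
\begin{equation}\label{onN}
L(u,0)=2|n|\,e_1\times(D_\Sigma u)(e_2)\in E_x .
\end{equation}
By Lemma \ref{algebra}, $\gamma\mapsto2|n|\,e_1\times\gamma(e_2)$ is an
isomorphism from the antilinear maps $T_x\Sigma\to N_x$ onto $E_x$. It is
independent of $e_1$, because the left side of (\ref{onN}) is and
$(D_\Sigma u)(x)$ takes all values. Thus $Du:=L(u,0)$ is $D_\Sigma u$ followed
by a bundle isomorphism, and $D$ is elliptic and surjective.

Finally consider $L$ on $\Gamma(E)$. By the properties of (\ref{symbol}), its
$E$-component has order zero, and its $N$-component differs from $D^*$ by an
operator of order zero. These two terms define $B$.
\end{proof}

We use the norms and the operator $Q$ of Section \ref{sec3} for this $D$.
Equation (\ref{evolution}) now reads
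\begin{equation}\label{final}
\partial_tw-\cD w=R_t(w),\qquad R_t(w):=G(t,w,\nabla w)-\cD w .
\end{equation}

\subsection{Nonlinear Estimates}

The estimates of this subsection take place on $\Sigma$ and do not involve
$\eps$. We use the Gagliardo--Nirenberg--Moser inequality
(\cite{Mos}, \cite[Chapter 13, Section 3]{Tay}): if $q$ is a smooth, compactly
supported, vector valued function on $\mathbb{R}^2$, $l\ge1$ and
$|\gamma_1|+\dots+|\gamma_l|\le m$, then
\begin{equation}\label{moser}
\big\|\,|\partial^{\gamma_1}q|\cdots|\partial^{\gamma_l}q|\,\big\|_{L^2}
\le K_{l,m}\|q\|_{L^\infty}^{l-1}\|q\|_{H^m}.
\end{equation}
Put $\|w\|_{C^2}=\sup(|w|+|\nabla w|+|\nabla^2w|)$. Fix $r_0\in(0,1]$ such that
Lemma \ref{graph} applies when $\eps\le r_0$ and $|w|+|\nabla w|\le r_0$.

\begin{proposition}\label{nonlinear}
There are positive constants $K$ and $K_2,K_4,\dots$ with the following
property. Let $0\le t\le r\le r_0$, and let $w=(u,v)$ and $w'=(u',v')$ be
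smooth sections over $\Sigma$ with $C^2$ norms at most $r$. Then
$\|R_t(0)\|_0\le Kt$, and
\begin{align}
\|R_t(w)-R_t(w')\|_0&\le Kr\|w-w'\|_1+K\|v-v'\|_0,\label{low}\\
\|R_t(w)\|_k&\le Kr\|w\|_{k+1}+K_k\,(t+\|w\|_k)\qquad(k=2,4,\dots).
\label{high}
\end{align}
\end{proposition}

The constant $K$ in (\ref{high}) does not depend on $k$. This will give a
smooth solution with a single choice of $r$.

\medskip

\begin{proof}
Pointwise, $R$ is a smooth function of $(t,w,\nabla w)$ that vanishes at the
origin, which gives the first bound. By Proposition \ref{linearization}, its
derivative in $(w,\nabla w)$ at the origin is the map
$(w,\nabla w)\mapsto Bv$. In the region considered, the derivative differs
from this map by $O(r)$. The mean value theorem gives (\ref{low}). We also see
that the partial derivative $S=S(t,w,\nabla w)$ of $R$ in the variable
$\nabla w$ is $O(r)$.

Let $k\ge2$ be even. Then $P^{k/2}$ is a differential operator of order $k$,
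and we write
\[
P^{k/2}R_t(w)=S\,\nabla P^{k/2}w+F .
\]
The first term has $L^2$ norm at most $Kr\|P^{k/2}w\|_1=Kr\|w\|_{k+1}$, with
$K$ independent of $k$. It remains to bound $F$, which we do in finitely many
local trivializations. The leading coefficients of $P^{k/2}$ are scalar and so
commute with $S$. Hence the derivatives of $w$ of order $k+1$ cancel in $F$. By
the chain rule, $F$ is the sum of a term $F_0(t,x,w,\partial w)$ and finitely
many terms
\[
c(t,x,w,\partial w)\,\partial^{\beta_1}w\cdots\partial^{\beta_l}w,\qquad
l\ge1,\quad2\le|\beta_i|\le k,\quad\sum_i(|\beta_i|-1)\le k,
\]
with $F_0$ and $c$ smooth. Since $F=0$ for $t=0$ and $w\equiv0$, we have
$F_0=O(t+|w|+|\partial w|)$. In each of the other terms
$\sum_i(|\beta_i|-2)\le k-2$. For $l=1$ this follows from $|\beta_1|\le k$,
and for $l\ge2$ from the bound on the sum. Apply (\ref{moser}) with $m=k-2$
and with $q$ equal to $\partial^2w$ times a cutoff function. As
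$\|w\|_{C^2}\le1$, each such term has $L^2$ norm $O(\|w\|_k)$. Thus
$\|F\|_0\le K_k(t+\|w\|_k)$.
\end{proof}

\subsection{Fixed Point Argument}

Fix $r\in(0,r_0]$ with $4\kappa Kr\le1$, and let $0<\eps\le r$. Call
$w\in\bigcap_kX_k$ \emph{admissible} if $\|w(t)\|_{C^2}\le r$ for all $t$. Such
a $w$ is a continuous path in $C^\infty(\Sigma,W)$, and so is
$R(w):t\mapsto R_t(w(t))$. We may therefore define
\[
Tw=QR(w)\in\bigcap_kX_k .
\]
For admissible $w,w'$, Theorem \ref{inverse}, Proposition \ref{nonlinear} and
the second inequality in (\ref{sup}) give $\|T0\|_{X_0}\le\kappa K\eps$ and
\begin{equation}\label{contract}
\|Tw-Tw'\|_{X_0}\le\kappa K(r+\eps)\|w-w'\|_{X_0}\le\tfrac12\|w-w'\|_{X_0}.
\end{equation}
For even $k\ge2$ we use (\ref{high}), and then (\ref{interp}) with
$\delta=1/(4\kappa K_k)$, to get
\begin{equation}\label{bounded}
\begin{aligned}
\|Tw\|_{X_k}&\le\tfrac14\|w\|_{X_k}+\kappa K_k(\eps+\|w\|_{Y_k})\\
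&\le\tfrac12\|w\|_{X_k}+K_k'(\eps+\|w\|_{X_0}),
\end{aligned}
\end{equation}
where $K_k'$ is independent of $\eps$. Put $c_0=2\kappa K$ and
$c_k=2K_k'(1+c_0)$, and let
\[
\mathcal{B}=\Big\{w\in\bigcap_kX_k:\ \|w\|_{X_k}\le c_k\eps
\ \text{ for }k=0,2,4,\dots\Big\}.
\]
By (\ref{sup}) and the embedding $H^4\subset C^2$ on $\Sigma$, every element of
$\mathcal{B}$ is admissible once $c_4\eps$ is small. This is the last
restriction on $\eps$. By (\ref{contract}) and (\ref{bounded}), $T$ maps
$\mathcal{B}$ into itself and is a contraction for the $X_0$ norm. The set
$\mathcal{B}$ is closed in $X_0$, because closed balls in each $X_k$ are weakly
compact. Hence $T$ has a fixed point $w\in\mathcal{B}$.

This $w$ solves (\ref{final}), and so (\ref{evolution}), with
$v(0)=v(\eps)=0$. It is a continuous path in $C^\infty(\Sigma,W)$. If it is a
$C^l$ path, then so is the right side of (\ref{evolution}), and $w$ is a
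$C^{l+1}$ path. Thus $w$ is smooth on $[0,\eps]\times\Sigma$, boundary
included, and $A(w)$ is an instanton by Lemma \ref{graph}. By (\ref{sup}),
$w(t)$ is $O(\eps)$ in every $C^k$ norm. The same holds for $\partial_tw(t)$,
by (\ref{evolution}) and $G(0,0,0)=0$. We have proved the following.

\begin{theorem}\label{main}
Let $\{C_t\}$ be a smooth family of coassociative submanifolds of a
$G_2$-manifold or almost $G_2$-manifold $M$, such that $\iota_n\Omega|_{C_0}$
has no zeros. Let $\Sigma\subset C_0$ be a regular $J$-holomorphic curve. Then
for every sufficiently small $\eps>0$ there is a smooth embedded instanton
$A_\eps=A(w_\eps)$, diffeomorphic to $[0,\eps]\times\Sigma$, with one end on
$C_0$ and the other on $C_\eps$. For every $k$,
\[
\sup_{0\le t\le\eps}\big(\|w_\eps(t)\|_{C^k(\Sigma)}
+\|\partial_tw_\eps(t)\|_{C^k(\Sigma)}\big)=O(\eps).
\]
In particular $\Vol(A_\eps)=O(\eps)$, and both ends of $A_\eps$ converge
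smoothly to $\Sigma$.
\end{theorem}

We close with three remarks. First, the construction takes place near
$\Sigma$. So $C$ may be noncompact, $n$ may vanish away from $\Sigma$, and an
immersed regular curve gives an immersed instanton. Section \ref{sec4} also
makes no use of $d\Omega=0$, or of the coassociativity of $C_t$ for $t>0$.
Second, if $D_\Sigma$ is bijective, then (\ref{modes}) shows that
$\partial_t-\cD$ is injective on $X_0$. Every admissible solution is then a
fixed point of $T$, so by (\ref{contract}) there is only one. Third, a count of
all instantons of small volume, as in the Seiberg--Witten conjecture of
\cite{LWZ}, would also require a compactness theorem, which we do not address.

\begin{thebibliography}{99}

\bibitem{BW} N. Bottman and K. Wehrheim, \emph{Adiabatic Fredholm theory},
arXiv:2412.01779.

\bibitem{FO} K. Fukaya and Y.-G. Oh, \emph{Zero-loop open strings in the
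cotangent bundle and Morse homotopy}, Asian J. Math. 1 (1997), 96--180.

\bibitem{GW} D. Gayet and F. Witt, \emph{Deformations of associative
submanifolds with boundary}, Adv. Math. 226 (2011), 2351--2370;
arXiv:0802.1283.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta
Math. 148 (1982), 47--157.

\bibitem{Kat} T. Kato, \emph{The Cauchy problem for quasi-linear symmetric
hyperbolic systems}, Arch. Rational Mech. Anal. 58 (1975), 181--205.

\bibitem{LWZ} N. C. Leung, X. Wang and K. Zhu, \emph{Thin instantons in
$G_2$-manifolds and Seiberg--Witten invariants}, J. Differential Geom. 95
(2013), 419--481; arXiv:1107.1947.

\bibitem{LWZ2} N. C. Leung, X. Wang and K. Zhu, \emph{Instantons in $G_2$
manifolds from $J$-holomorphic curves in coassociative submanifolds},
Proceedings of the 19th G\"okova Geometry-Topology Conference, 89--110;
arXiv:1303.6728.

\bibitem{Lot} J. Lotay, \emph{Constructing associative 3-folds by evolution
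equations}, Comm. Anal. Geom. 13 (2005), 999--1037; arXiv:math/0401123.

\bibitem{McL} R. C. McLean, \emph{Deformations of calibrated submanifolds},
Comm. Anal. Geom. 6 (1998), 705--747.

\bibitem{Mos} J. Moser, \emph{A rapidly convergent iteration method and
non-linear partial differential equations I}, Ann. Scuola Norm. Sup. Pisa (3)
20 (1966), 265--315.

\bibitem{Tau} C. H. Taubes, \emph{Seiberg Witten and Gromov Invariants for
Symplectic 4-manifolds}, International Press, 2000.

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, second edition, Springer, 2011.

\bibitem{WW} K. Wehrheim and C. Woodward, \emph{Floer cohomology and geometric
composition of Lagrangian correspondences}, Adv. Math. 230 (2012), 177--228.

\end{thebibliography}

\end{document}
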